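\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\pr}{pr}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\n}{\mathfrak n}
\newcommand{\s}{\mathfrak s}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cU}{\mathcal U}
\newcommand{\hc}{{\rm hc}_{\rm odd}}
\newcommand{\hcV}{{\rm hc}_{\rm odd}^V}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

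\title[The Kostant conjecture with coefficients]
{The Kostant conjecture for Clifford algebras with coefficients in a small module}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\g$ be a complex simple Lie algebra with Cartan subalgebra $\h$.
Kostant's conjecture, proved by Joseph and by Alekseev and Moreau, describes
how the odd Harish-Chandra projection $\Cl(\g)\to\Cl(\h)$ transports the
degree filtration of the invariants. We extend this description from the
invariants to the isotypic component of every small module $V$. These are
exactly the components on which the projection is an isomorphism. The
answer is a filtration defined by the graded Hecke algebra and the Weyl group
action on the zero weight space of $V$.

The main ingredient is a Chevalley restriction theorem for polynomial
differential forms with values in a small module. It also shows that a
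conjecture of De Concini and Papi on the exterior algebra $\wedge\g$ is true
for all small modules. Without smallness that conjecture is false.
\end{abstract}

\maketitle

\section{Introduction}

The background to this note is Kostant's study \cite{K97} of the Clifford
algebra $\Cl(\g)$ of a complex simple Lie algebra
$\g=\n_-\oplus\h\oplus\n_+$. He showed that $\Cl(\g)^\g$ is the Clifford
algebra of the space $P$ of primitive invariants. By a theorem of Bazlov and
Kostant \cite{B}, the odd Harish-Chandra projection
$\hc:\Cl(\g)\to\Cl(\h)$ identifies $P$ with $\h$. Kostant predicted that the
degree filtration $P^{(k)}$ then becomes the principal filtration
$\check\F^{(m)}\h$. If $\h$ is identified with the Cartan subalgebra of the
Langlands dual $\check\g$, this is the filtration by the kernels of
$\ad_{\check e}^{m+1}$, for the principal nilpotent $\check e\in\check\g$.

The prediction was confirmed by comparing both filtrations with a third one,
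defined by the generalized Harish-Chandra projection ${\rm hc}_\g$ of
\cite{KNV} and by evaluation at the half-sum $\rho$ of the positive roots.

\medskip
{\bf Theorem of Alekseev--Moreau and Joseph.}
\begin{equation}\label{eq:AMJ}
 \hc(P^{(2m+1)})
 =({\rm ev}_\rho\otimes1)\,{\rm hc}_\g\big((U^{(m)}\g\otimes\g)^\g\big)
 =\check\F^{(m)}\h .
\end{equation}

The first equality is the main result of \cite{AM}, and the second is proved
in \cite{J1}. Variants and other proofs appear in \cite{J2,KM}. Calvert,
Grizelj, Krutov and Pand\v zi\'c \cite{CGKP} have extended the theorem to the
invariants in the Clifford algebra of a symmetric pair. The invariants,
however, form only one isotypic component of $\Cl(\g)$. Joseph considered
other modules in \cite[1.2, 3.3]{J1}, and noted that the literal analogue of
the principal filtration gives a wrong answer already for
$\mathfrak{sl}_3$.

Let $V$ be a finite-dimensional simple $\g$-module whose zero weight space
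$V[0]$ is not zero. The map $u\mapsto\hc\circ u|_{V[0]}$ will be written
\[
 \hcV:\Hom_\g\big(V,\Cl(\g)\big)\longrightarrow
 \Hom\big(V[0],\Cl(\h)\big)=\bigoplus_b\Hom(V[0],\wedge^b\h).
\]
The module $V$ is called \emph{small} if none of its weights is twice a root
\cite{Br}. Let $s_i$ be the simple reflections in the Weyl group $W$, and put
$\ell_i(\lambda)=\langle\lambda+\rho,\check\alpha_i\rangle$ and
$w\cdot\lambda=w(\lambda+\rho)-\rho$. For a $W$-module $Y$, let
$\F^{(a)}_b(Y)$ be the space of values $f(\rho)$ of the polynomial maps
$f:\h^*\to\Hom(Y,\wedge^b\h)$ of degree at most $a$ such that
\begin{equation}\label{eq:fe}
 f(\lambda)\circ\big(\ell_i(\lambda)s_i-1\big)
 =\big(\ell_i(\lambda)s_i-1\big)\circ f(s_i\cdot\lambda)
 \qquad\text{for all } i .
\end{equation}
Our first result (Theorem \ref{main}) says that this filtration, which
involves only the root system, computes degrees in the Clifford algebra.

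\medskip
{\bf Main Theorem.} {\em The map $\hcV$ is bijective if and only if $V$ is
small. Let $V$ be small, and let $u$ run over the $\g$-maps
$V\to\Cl^{(2a+b)}(\g)$ for which $\hcV(u)$ has degree at most $b$. Then the
components of degree $b$ of the elements $\hcV(u)$ form exactly the space
$\F^{(a)}_b(V[0])$. If moreover $V$ is self-dual and $V[0]$ is an irreducible
$W$-module, then}
\[
 \hcV\big(\Hom_\g(V,\Cl^{(k)}(\g))\big)=\sum_{2a+b\le k}\F^{(a)}_b(V[0]).
\]

The first equality in \eqref{eq:AMJ} is the case $V=\C$, $b=1$. Its proof in
\cite{AM} rests on Kostant's formula for the primitive invariants. For other
modules we use instead our second result (Theorem \ref{restriction}).

\medskip
{\bf Restriction Theorem.} {\em If $V$ is small, the restriction map}
\[
 \Hom_\g(V,S\g\otimes\wedge\g)\longrightarrow
 \Hom_W(V[0],S\h\otimes\wedge\h)
\]
{\em is surjective.}

\medskip
In exterior degree zero this is Broer's theorem \cite{Br}. For the trivial and
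the adjoint module it follows from theorems of Solomon \cite{So} and of Reiner
and Shepler \cite{RS}, both of which enter our proof. The proof uses the
classification of small modules. The deduction of the Main Theorem from it
is uniform.

The third result concerns the exterior algebra. Let $\cH\subset S\h$ be the
space of $W$-harmonic elements, with degrees doubled. Reeder \cite{R}
conjectured that $\Hom_\g(V,\wedge\g)$ and $\Hom_W(V[0],\cH\otimes\wedge\h)$
have the same Poincar\'e polynomial when $V$ is small. This was verified case
by case, partly by computer, by Stembridge (see \cite[\S3]{RS}) and Di Trani
\cite{DT1,DT2}. We do not use these verifications. To explain the coincidence,
De Concini and Papi \cite{DP} defined a graded map between the two spaces and
conjectured that it is injective for every simple $V$. We prove that it is an
isomorphism for every small $V$ (Theorem \ref{exterior}), and that it has a
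kernel for a non-small module of $\mathfrak{sl}_4$.

The same example shows that our description of the Clifford filtration does
not extend to arbitrary modules. We do not determine that filtration when $V$
is not small.

\section{Hecke filtrations}

Let $G$ be the simply connected group with Lie algebra $\g$, and $T$ the
maximal torus with Lie algebra $\h$. We write $r$ for the rank, $N$ for the
number of positive roots, and $n=2N+r$ for the dimension of $\g$. We fix an
invariant scalar product $B$, a real multiple of the Killing form. For a root
$\alpha$, let $\s_\alpha$ be the subalgebra spanned by the
$\mathfrak{sl}_2$-triple $(e_\alpha,\check\alpha,e_{-\alpha})$, and put
$e_i=e_{\alpha_i}$. The simple module of highest weight $\lambda$ is
$V_\lambda$, the stabilizer of $\lambda$ in $W$ is $W_\lambda$, and
$\lambda_i=\langle\lambda,\check\alpha_i\rangle$. Fundamental weights
$\varpi_i$ are numbered as in Bourbaki.

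We shall use two standard facts. The first is $\mathfrak{sl}_2$-theory, and
the second is from \cite{PRV}.
\begin{enumerate}
\item[(S)] If $V$ is small, then $s_\alpha=1-e_{-\alpha}e_\alpha$ on $V[0]$.
The vectors of $V[0]$ fixed by $s_\alpha$ are $\s_\alpha$-invariant, and
$e_\alpha$ maps the $(-1)$-eigenspace of $s_\alpha$ bijectively onto
$V[\alpha]$.
\item[(P)] Let $E$ be a finite-dimensional module. Taking the component in
$v_\lambda\otimes E$ identifies the highest weight vectors of weight
$\lambda+\beta$ in $V_\lambda\otimes E$ with the vectors $v\in E[\beta]$ such
that $e_i^{\lambda_i+1}v=0$ for all $i$.
\end{enumerate}

For $p\in S\h=\C[\h^*]$ put $p^i(\lambda)=p(s_i\cdot\lambda)$. The graded Hecke
algebra \cite{L} is the vector space $\mathbb H=S\h\otimes\C W$, with both
factors as subalgebras and with the relations
$s_ip=p^is_i+(p-p^i)/\ell_i$. On the induced module
$\mathbb H\otimes_{\C W}\wedge\h=S\h\otimes\wedge\h$, the reflection $s_i$ acts by
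\[
 \sigma_i(p\otimes\eta)=p^i\otimes s_i\eta+\frac{p-p^i}{\ell_i}\otimes\eta .
\]
We call this the \emph{Hecke action} of $W$. It preserves the filtration by
degree in $S\h$, and its associated graded is the usual action. It is linear
over the algebra $Z\subset S\h$ of invariants of the dot action.

Let $Y$ be a finite-dimensional $W$-module, and let $\cN(Y)$ be the space of
maps $Y\to S\h\otimes\wedge\h$ which are equivariant for the Hecke action. For
such a map, viewed as a polynomial function on $\h^*$, equivariance is the
equation \eqref{eq:fe}. Let $\cN^{(a)}_b(Y)$ consist of the maps with values in
$S^{(a)}\h\otimes\wedge^b\h$, where $S^{(a)}$ means degree at most $a$. Thus
\[
 \F^{(a)}_b(Y)=\{f(\rho)\ :\ f\in\cN^{(a)}_b(Y)\}.
\]
The notation $\Hom_W$ will always refer to the usual action. Since
$S\h=(S\h)^W\otimes\cH$ and $\cH$ is the regular representation,
$\Hom_W(Y,S\h\otimes\wedge\h)$ is a free $(S\h)^W$-module of rank
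$D=2^r\dim Y$.

\begin{proposition}\label{hecke}
Let $f_j\in\cN^{(a_j)}_{b_j}(Y)$, $1\le j\le D$, be elements whose parts of
degree $a_j$ form an $(S\h)^W$-basis of $\Hom_W(Y,S\h\otimes\wedge\h)$.
\begin{enumerate}[\rm(a)]
\item The $f_j(\rho)$ with $b_j=b$ and $a_j\le a$ span $\F^{(a)}_b(Y)$.
\item The $f_j(\rho)$ form a basis of $\Hom(Y,\wedge\h)$.
\item The multiset of the numbers $2a_j+b_j$ is stable under $k\mapsto n-k$.
\end{enumerate}
\end{proposition}

\begin{proof}
The top degree part of an element of $\cN(Y)$ is equivariant for the usual
action, and ${\rm gr}\,Z=(S\h)^W$. By induction on the degree, the $f_j$ form a
$Z$-basis of $\cN(Y)$, and an element of $\cN^{(a)}_b(Y)$ involves only the
$f_j$ with $b_j=b$ and $a_j\le a$. This gives (a).

Suppose that $f=\sum c_jf_j$, with $c_j\in\C$, vanishes at $\rho$. On the orbit
$W\cdot\rho=W(2\rho)-\rho$ the values of $\ell_i$ are nonzero even integers, so
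$\ell_is_i-1$ is invertible there. By \eqref{eq:fe}, $f$ vanishes on the whole
orbit. This orbit is free, so its ideal in $S\h$ is generated by the maximal
ideal $\mathfrak m=\{z\in Z: z(\rho)=0\}$. Hence
$f\in\mathfrak m\Hom(Y,S\h\otimes\wedge\h)$. Averaging over the Hecke action
gives $f\in\mathfrak m\,\cN(Y)$. Therefore all $c_j$ vanish, and (b) follows.

The pairs $(a_j,b_j)$ are the bidegrees of $\Hom_W(Y,\cH\otimes\wedge\h)$. Let
$\cH^a=\cH\cap S^a\h$. The $W$-modules $\cH^{N-a}$ and $\wedge^{r-b}\h$ are the
twists of $\cH^a$ and $\wedge^b\h$ by the sign character, whence (c).
\end{proof}

\section{Small modules in the Clifford algebra}

The algebra $\Cl(\g)$ is generated by elements $\theta(x)$, linear in $x\in\g$,
with $\theta(x)^2=B(x,x)$. Let $q:\wedge\g\to\Cl(\g)$ be the
antisymmetrization, and $\Cl^{(k)}(\g)=q(\wedge^{\le k}\g)$. We identify
$\Cl(\h)$ with $\wedge\h$ by means of $q$. Let $\tau:U\g\to\Cl(\g)$ be the
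algebra homomorphism with $\tau(x)\in q(\wedge^2\g)$ and
$[\tau(x),\theta(y)]=\theta([x,y])$ for $x,y\in\g$. Put
\[
 \mu:U\g\otimes\wedge\g\to\Cl(\g),\qquad \mu(z\otimes\eta)=\tau(z)\,q(\eta).
\]

The projection $\hc$ onto $\Cl(\h)$ has kernel
$\theta(\n_-)\Cl(\g)+\Cl(\g)\theta(\n_+)$. It is multiplicative on elements of
weight zero, and
\begin{equation}\label{eq:tau}
\begin{gathered}
 \tau(\n_-)\subset\theta(\n_-)\Cl(\g),\qquad
 \tau(\n_+)\subset\Cl(\g)\theta(\n_+),\\
 \hc(\tau(p))=p(\rho)\quad\text{for } p\in S\h;
\end{gathered}
\end{equation}
see \cite[Lemmas 2.4 and 4.2]{B} and \cite[\S4]{AM}. Let
$\pr:\wedge\g\to\wedge\h$ be the orthogonal projection. Reordering a monomial
in $\Cl(\g)$ changes it by terms of lower degree, so
\begin{equation}\label{eq:pr}
 \hc(q(\eta))\in\pr(\eta)+\wedge^{<b}\h\qquad\text{for }\eta\in\wedge^b\g .
\end{equation}

Let $V$ be a finite-dimensional simple module with $V[0]\ne0$. Set
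\begin{gather*}
 M=\Hom_\g(V,\Cl(\g)),\qquad M^{(k)}=\Hom_\g(V,\Cl^{(k)}(\g)),\\
 M_b=\{u\in M\ :\ \hcV(u)\text{ takes values in }\wedge^{\le b}\h\}.
\end{gather*}
Here is the full form of the Main Theorem.

\begin{theorem}\label{main}
The map $\hcV$ is bijective if and only if $V$ is small. For $V$ small, the
following statements hold.
\begin{enumerate}[\rm(i)]
\item For all $k$ and $b$,
\[
 M^{(k)}\cap M_b=\sum_{c\le b,\ 2a+c\le k}
 \mu\circ\Hom_\g(V,U^{(a)}\g\otimes\wedge^c\g).
\]
\item The components of degree $b$ of the elements of
$\hcV(M^{(2a+b)}\cap M_b)$ form the space $\F^{(a)}_b(V[0])$.
\item If $V\cong V^*$ and $V[0]$ is an irreducible $W$-module, then
\[
 \hcV(M^{(k)})=\sum_{2a+b\le k}\F^{(a)}_b(V[0]).
\]
\end{enumerate}
\end{theorem}

For a general small module, the components of degree less than $b$ in (ii)
are not determined by the $W$-module $V[0]$; see Remark \ref{sl3}.

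\section{The restriction theorem implies the main theorem}

Let $\res:S\g\otimes\wedge\g\to S\h\otimes\wedge\h$ be the algebra homomorphism
induced by the orthogonal projection $\g\to\h$. The following theorem will be
proved in Section \ref{sec:res}.

\begin{theorem}\label{restriction}
For $V$ small, the map $\phi\mapsto\res\circ\,\phi|_{V[0]}$ from
$\Hom_\g(V,S\g\otimes\wedge\g)$ to $\Hom_W(V[0],S\h\otimes\wedge\h)$ is
surjective.
\end{theorem}

In this section we deduce Theorem \ref{main} from it, with the help of two
propositions. Make $\cU=U\g\otimes\wedge\g$ into a $U\g$-bimodule by
\[
 x(z\otimes\eta)=xz\otimes\eta,\qquad
 (z\otimes\eta)x=zx\otimes\eta-z\otimes\ad_x\eta\qquad(x\in\g).
\]
The difference of the two actions is the diagonal adjoint action. By the
Poincar\'e--Birkhoff--Witt theorem,
\[
 \cU=(S\h\otimes\wedge\g)\oplus(\n_-\cU+\cU\n_+).
\]
The projection onto the first summand is the generalized Harish-Chandra
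projection of \cite{KNV}. Let $\kappa:\cU\to S\h\otimes\wedge\h$ be its
composition with $1\otimes\pr$. Then $\kappa$ maps
$U^{(a)}\g\otimes\wedge^b\g$ to $S^{(a)}\h\otimes\wedge^b\h$, and its
associated graded map is $\res$.

The first proposition extends the computation made for $b=1$ in
\cite[\S4]{AM}.

\begin{proposition}\label{leading}
If $y\in U\g\otimes\wedge^b\g$ has weight zero, then
$\hc(\mu(y))\in\kappa(y)(\rho)+\wedge^{<b}\h$.
\end{proposition}

\begin{proof}
Since $[\tau(x),q(\eta)]=q(\ad_x\eta)$, the map $\mu$ is a homomorphism of
bimodules. By \eqref{eq:tau}, $\hc\circ\mu$ vanishes on $\n_-\cU+\cU\n_+$. We
may therefore assume that $y=p\otimes\eta$, with $p\in S\h$ and $\eta$ of weight
zero. Then $\hc(\mu(y))=p(\rho)\,\hc(q(\eta))$, and \eqref{eq:pr} applies.
\end{proof}

The second proposition is of the same kind as the Zhelobenko invariance in
\cite{KNV} and the generalized Harish-Chandra homomorphisms of Oda \cite{O},
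where the target $\mathbb H\otimes_{\C W}(\,\cdot\,)$ appears. We give a direct
proof.

\begin{proposition}\label{equivariant}
If $V$ is small and $\phi\in\Hom_\g(V,\cU)$, then
$\kappa\circ\phi|_{V[0]}\in\cN(V[0])$.
\end{proposition}

\begin{proof}
Fix $i$. Put $\s=\s_{\alpha_i}$, $\mathfrak z=\ker\alpha_i$ and
$\mathfrak l=\mathfrak z\oplus\s$, and let $\mathfrak u_\pm\subset\n_\pm$ be the
sum of the root spaces not in $\mathfrak l$. We have a decomposition of
$U\mathfrak l$-bimodules
\[
 \cU=(U\mathfrak l\otimes\wedge\g)\oplus(\mathfrak u_-\cU+\cU\mathfrak u_+).
\]
Moreover $\pr$ factors through the $\mathfrak l$-equivariant orthogonal
projection $\wedge\g\to\wedge\mathfrak z\otimes(\C\oplus\s)$. Hence $\kappa$ is
the composition of an $\mathfrak l$-equivariant map
\[
 \cU\to(S\mathfrak z\otimes\wedge\mathfrak z)\otimes U\s\otimes(\C\oplus\s)
\]
with the map $\kappa$ for $\s$. The operator $\sigma_i$ is linear over
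$S\mathfrak z\otimes\wedge\mathfrak z$, and the $\s$-module generated by $V[0]$
is a sum of copies of $\C$ and $\s$. So it is enough to treat $\s$-maps
$E'\to U\s\otimes E$ with $E,E'\in\{\C,\s\}$.

Let $(e,h,f)$ be the standard basis of $\s$, and
$c=\frac12h\otimes h+e\otimes f+f\otimes e$. The centre of $U\s$ acts on the
image of $\kappa$ through polynomials in $h(h+2)$, and these commute with
$\sigma_i$. It suffices therefore to examine generators over the centre. They
are given by separation of variables in $U\s$. Their values on $E'[0]$ are
listed below, with their images under $\kappa$, computed from
$\kappa(f\otimes e)=0$ and $\kappa(e\otimes f)=1\otimes h$.
\[
\begin{array}{c|c|c}
 (E',E)&\text{values}&\text{images}\\ \hline
 (\C,\C)&1&1\\
 (\s,\C)&h&h\\
 (\C,\s)&c&\frac12(h+2)\otimes h\\
 (\s,\s)&1\otimes h,\ \ e\otimes f-f\otimes e,\ \ hc&
 1\otimes h,\ \ 1\otimes h,\ \ \frac12h(h+2)\otimes h
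\end{array}
\]
Here $\ell_i=h+1$, and the dot action sends $h$ to $-h-2$. So $\sigma_i$ acts
on the images by $1$ when $E'=\C$ and by $-1$ when $E'=\s$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $D=2^r\dim V[0]$. The module $\Cl(\g)\cong\wedge\g$ is the sum of $2^r$
copies of $\End V_\rho$ \cite{K97}. As observed by Reeder \cite{R}, (P) then
gives
\[
 \dim M=2^r\dim\{v\in V[0]\ :\ e_i^2v=0\text{ for all }i\}.
\]
Since $e_i^2V[0]=V[2\alpha_i]$, this equals $D$ if and only if $V$ is small.
So smallness is necessary for bijectivity, and we assume it from now on.

By Theorem \ref{restriction} and symmetrization, there are maps
\[
 \phi_j\in\Hom_\g(V,U^{(a_j)}\g\otimes\wedge^{b_j}\g),\qquad 1\le j\le D,
\]
whose symbols restrict to an $(S\h)^W$-basis of
$\Hom_W(V[0],S\h\otimes\wedge\h)$. Fix any such maps, and put
$f_j=\kappa\circ\phi_j|_{V[0]}$ and $u_j=\mu\circ\phi_j$. By Proposition
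\ref{equivariant}, Proposition \ref{hecke} applies to the $f_j$. By Proposition
\ref{leading},
\[
 u_j\in M^{(2a_j+b_j)}\cap M_{b_j},\qquad
 \hcV(u_j)=f_j(\rho)+\text{terms of degree}<b_j .
\]
The $f_j(\rho)$ form a basis of $\Hom(V[0],\wedge\h)$. It follows that the
$u_j$ form a basis of $M$, that $\hcV$ is bijective, and that
\begin{equation}\label{eq:Mb}
 M_b=\operatorname{span}\{u_j: b_j\le b\}.
\end{equation}

Let $m_k=\dim M^{(k)}$, and let $d_k$ be the number of $j$ with
$2a_j+b_j\le k$. We have shown that $m_k\ge d_k$ for all $k$. The isomorphisms
$\wedge^k\g\cong\wedge^{n-k}\g$ give $m_k+m_{n-1-k}=D$, and Proposition
\ref{hecke}(c) gives $d_k+d_{n-1-k}=D$. Hence $m_k=d_k$, that is,
\begin{equation}\label{eq:Mk}
 M^{(k)}=\operatorname{span}\{u_j: 2a_j+b_j\le k\}.
\end{equation}
By \eqref{eq:Mb} and \eqref{eq:Mk}, the left side of (i) is contained in the
right side. The opposite inclusion follows from Proposition \ref{leading}.
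Statement (ii) follows from \eqref{eq:Mb}, \eqref{eq:Mk} and Proposition
\ref{hecke}(a).

For (iii), let $\mathsf d$ be the operator which acts by $k$ on
$q(\wedge^k\g)$. It acts on $M$, and we transport it to
$\bigoplus_b\Hom(V[0],\wedge^b\h)$. In view of the above, it is enough to show
that $\mathsf d$ preserves the degree $b$, for then $\hcV(M^{(k)})$ is a graded
subspace. Since $\hc$ respects parity, $\mathsf d$ preserves the parity of $b$.

For an orthonormal basis $(x_l)$ of $\g$ and $y\in q(\wedge^k\g)$ we have
\[
 \sum_l\theta(x_l)\,y\,\theta(x_l)=(-1)^k(n-2k)\,y .
\]
By (i), $M_b=\Hom_\g(V,\tau(U\g)\Cl^{(b)}(\g))$. Since
$\theta(\g)\tau(U\g)=\tau(U\g)\theta(\g)$, we see that $\mathsf d$ raises $b$ by
at most $2$. Next, let $\Gamma$ span $q(\wedge^n\g)$. It is invariant and
invertible, and $\hc(\Gamma)$ spans $\wedge^r\h$. Multiplication by $\Gamma$
therefore changes $\mathsf d$ into $n-\mathsf d$ and $b$ into $r-b$. So
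$\mathsf d$ also lowers $b$ by at most $2$.

Let $x\mapsto x^t$ be the Chevalley anti-involution of $\g$, which fixes $\h$
and exchanges $e_{\alpha_i}$ and $e_{-\alpha_i}$. It extends to an
anti-automorphism of $\Cl(\g)$ which commutes with $\mathsf d$ and $\hc$, and
acts on $\wedge^b\h$ by $(-1)^{b(b-1)/2}$. As $V$ is self-dual, there is
$\epsilon\in{\rm GL}(V)$ with $\epsilon x=-x^t\epsilon$ for $x\in\g$. By (S),
$\epsilon$ commutes with $W$ on $V[0]$, so it is a scalar there. The
automorphism $u\mapsto(u\circ\epsilon)^t$ of $M$ commutes with $\mathsf d$.
Hence $\mathsf d$ commutes with $(-1)^{b(b-1)/2}$, and it has no components of
degree $\pm2$.
\end{proof}

\begin{remark}
The proof shows that $\F^{(a)}_b(V[0])$ consists of the values at $\rho$ of the
maps $\kappa\circ\phi|_{V[0]}$, for
$\phi\in\Hom_\g(V,U^{(a)}\g\otimes\wedge^b\g)$. In particular $\F^{(m)}_1(\C)$
is the middle term of \eqref{eq:AMJ}. By (iii) it equals
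$\hc(\Cl^{(2m+1)}(\g)^\g)\cap\h$, and by the Bazlov--Kostant theorem this is
$\hc(P^{(2m+1)})$. So Theorem \ref{main} contains the main theorem of
\cite{AM}.
\end{remark}

\begin{remark}\label{sl3}
Some hypothesis is needed in (iii). Let $\g=\mathfrak{sl}_3$ with the trace
form, and $V=S^3\C^3$. Then $\wedge^2\g=\g\oplus V\oplus V^*$, and both $V[0]$
and $V^*[0]$ are the sign representation. Their sum is spanned by a generator
$\eta_1$ of $\wedge^2\h$ and by
\[
 \eta_2=E_{12}\wedge E_{21}+E_{23}\wedge E_{32}+E_{31}\wedge E_{13}.
\]
The anti-automorphism above exchanges $V$ and $V^*$, negates $\eta_1$ and fixes
$\eta_2$. So the two zero weight spaces are spanned by $\eta_1\pm c\eta_2$ with
$c\neq0$. Since $\hc(q(\eta_2))=1$, the images of $M^{(2)}$ for $V$ and for
$V^*$ are spanned by $\eta_1+c$ and $\eta_1-c$. They are not graded, and they
differ although $V[0]\cong V^*[0]$.
\end{remark}

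\section{Chevalley restriction for differential forms}\label{sec:res}

This section contains the proof of Theorem \ref{restriction}. Using $B$, we
identify $S\g\otimes\wedge\g$ with the algebra $\Omega(\g)$ of polynomial
differential forms on $\g$. Then $\res$ is the pull-back to $\h$, and it commutes
with the de Rham differential $d$. For a $G$-module $E$, a \emph{covariant} is
an element of $(\Omega(\g)\otimes E)^G$, and a \emph{$W$-covariant} is an element
of $(\Omega(\h)\otimes E[0])^W$. A $W$-covariant \emph{lifts} if it is the
restriction of a covariant. We denote by $X$ the identity map of $\g$, viewed as a
covariant.

The dual of a small module is small. So we must show that every $W$-covariant
with values in a small module $V$ lifts. It is enough to lift it in some module
containing $V$, and then to project. Three observations will be used repeatedly.
\begin{enumerate}[(a)]
\item By Solomon's theorem \cite{So}, for a reflection subgroup $W'\subset W$ the
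algebra $\Omega(\h)^{W'}$ is generated by the $p$ and $dp$ with
$p\in\C[\h]^{W'}$. With Chevalley's theorem, this shows that all elements of
$\Omega(\h)^W$ lift.
\item Suppose that a $W$-module $Y$ is spanned by the translates of a vector $y$
fixed by $W'$. For any $W$-module $R$, every element of $(R\otimes Y)^W$ has the
form $\sum_{w\in W}w(\omega\otimes y)$ with $\omega\in R^{W'}$.
\item The pull-back of a covariant to the wall $\ker\alpha\subset\h$ has
$\s_\alpha$-invariant values, because $\s_\alpha$ centralizes the wall. By (S),
the same is true of a $W$-covariant with values in a small module.
\end{enumerate}
The lists of small modules used below can be found in \cite{AH}.

\begin{proposition}\label{classical}
Theorem \ref{restriction} holds for $\g$ of classical type.
\end{proposition}

\begin{proof}
Let $L$ be the vector representation, with a basis of vectors $v_j$ of weights
$x_j$. For a form $\omega=t^m$ or $\omega=t^mdt$ in one variable, let
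$\tilde\omega$ be the $\End L$-valued covariant $X^m$ or $X^mdX$. Its restriction
multiplies $v_j$ by $\omega(x_j)$.

In type $A_r$, every small module occurs in $L^{\otimes(r+1)}$ or in its dual,
and the two cases are alike. The zero weight space is spanned by the
translates of $y=v_1\otimes\dots\otimes v_{r+1}$. By (b), the $W$-covariants
are spanned by the elements
\[
 \sum_{w\in W}w\big(\omega_1(x_1)\cdots\omega_{r+1}(x_{r+1})\otimes y\big).
\]
Such an element is lifted by applying
$\tilde\omega_1\otimes\dots\otimes\tilde\omega_{r+1}$ to the determinant tensor
$\sum_w wy$.

In type $B_r$, the nontrivial small modules are the $E=\wedge^{2k}L$ with
$1\le k\le r$. In types $C_r$ and $D_r$, their highest weights are
$(1^{2k},0,\dots,0)$ and $(2,1^{2k-2},0,\dots,0)$, up to the sign of the last
coordinate in type $D_r$. They occur in the modules
$E=L\otimes\wedge^{2k-1}L$ with $1\le k\le r$.

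In these three types, index the basis by $\pm1,\dots,\pm r$, and also $0$ in
type $B_r$, with $x_{-j}=-x_j$. Let $\widetilde W$ be the group of signed
permutations, acting through the normalizer of the torus in ${\rm SO}_{2r+1}$,
${\rm Sp}_{2r}$ or ${\rm O}_{2r}$. It permutes the projectors
$t_j\in\End L\cong L\otimes L$ onto the lines $\C v_j$. Note that
$t_j=\pm v_j\otimes v_{-j}$. The image of $t_{j_1}\otimes\dots\otimes t_{j_k}$ in
$E$ vanishes unless $|j_1|,\dots,|j_k|$ are distinct and nonzero, and the
remaining images span $E[0]$. Let $y$ be the image of
$t_1\otimes\dots\otimes t_k$. The image of
$\tilde\omega_1\otimes\dots\otimes\tilde\omega_k$ in $\Omega(\g)\otimes E$
therefore restricts, up to a nonzero constant, to
\[
 \sum_{w\in\widetilde W}w\big(\omega_1(x_1)\cdots\omega_k(x_k)\otimes y\big).
\]
The vector $y$ is fixed by the group $W'$ of signed permutations of the last
$r-k$ coordinates. By Solomon's theorem, $\Omega(\h)^{W'}$ is generated by the
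$x_j$ and $dx_j$ with $1\le j\le k$, together with the restrictions of the
invariants $\tr X^{2m}$ and $d\tr X^{2m}$. So, by (b), all
$\widetilde W$-covariants lift.

This finishes types $B_r$ and $C_r$, where $W=\widetilde W$. In type $D_r$, a
$W$-covariant is the sum of a $\widetilde W$-covariant for $E$ and one for
$E\otimes\det$. The latter module is $L\otimes\wedge^{2r-2k+1}L$, which has
just been treated.
\end{proof}

We turn to the exceptional types. The next proposition provides a substitute
for the covariants $\tilde\omega$. Passing to functions on the group and using
components of tensor products is a method of Joseph \cite{J97}.

\begin{proposition}\label{extremal}
Let $L=V_\nu$, where $\nu$ is minuscule or is the highest short root. For every
$\omega\in\Omega(\h)^{W_\nu}$ there is an $\End L$-valued covariant
$\tilde\omega$ whose restriction acts on $L[\nu]$ by $\omega$.
\end{proposition}

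\begin{proof}
The restriction of an $\End L$-valued covariant preserves the weight spaces of
$L$. The forms $\omega$ which occur thus make up a subalgebra stable under $d$.
By (a), it suffices to treat $\omega\in\C[\h]^{W_\nu}$. Every homogeneous such
$\omega$ is a Taylor coefficient of $p\circ\exp$ for some $p\in\C[T]^{W_\nu}$. So
it is enough to realize each $p$ as the eigenvalue on $L[\nu]$ of $Q|_T$, for a
conjugation-equivariant regular map $Q:G\to\End L$.

The nonzero weights of $L$ form the orbit $W\nu$. For $\beta\in W\nu$, write the
eigenvalue of $Q|_T$ on $L[\beta]$ as $\sum_\xi c(\xi,\beta)e^\xi$. We must show
that $c$ can be any finitely supported $W$-invariant function. Equip all modules
with Hermitian products invariant under a compact form of $G$, and let
$v_\beta\in L[\beta]$ and $v_\lambda\in V_\lambda[\lambda]$ be unit vectors. For a
$G$-map $\pi$ defined on $V_\lambda\otimes L$, take the partial trace
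\[
 Q(g)=\tr_{V_\lambda}\big(\pi^*\pi\circ(g\otimes1)\big).
\]
Then $c(\xi,\beta)=0$ unless $\xi$ is a weight of $V_\lambda$, and
$c(\lambda,\beta)=\|\pi(v_\lambda\otimes v_\beta)\|^2$. By induction on $\lambda$
in the dominance order, it suffices that the functions $c(\lambda,\cdot)$ so
obtained span the $W_\lambda$-invariant functions on $W\nu$.

Each $W_\lambda$-orbit has a representative $\beta$ such that $\beta_i\ge0$
whenever $\lambda_i=0$. By triangularity, it is enough to find for such $\beta$ a
map $\pi$ with
\[
 \pi(v_\lambda\otimes v_\beta)\ne0,\qquad
 \pi(v_\lambda\otimes v_\gamma)=0\quad\text{for }\gamma\in W\nu,\ \gamma\not\le\beta .
\]
If $-\beta$ is not a simple root, then $\beta_i\ge-1$ for all $i$. So
$e_i^{\lambda_i+1}v_\beta=0$ for all $i$, and (P) gives a suitable orthogonal
projection onto a copy of $V_{\lambda+\beta}$.

Suppose that $\beta=-\alpha_i$. Then $\lambda_i\ge1$, and $\nu$ is the highest
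short root. The dimension of $L[0]$ is the number of short simple roots, so some
nonzero vector of $L[0]$ is killed by all $e_j$ with $j\ne i$. It is also killed
by $e_i^2$. By (P), there is a $G$-map
$\pi':V_{\varpi_i}\otimes L\to V_{\varpi_i}$ which is nonzero on
$v_{\varpi_i}\otimes L[0]$. All weights of $V_{\varpi_i}$ other than $\varpi_i$
are at most $\varpi_i-\alpha_i$. Hence $\pi'(v_{\varpi_i}\otimes v_\gamma)=0$ for
$\gamma\in W\nu$, unless $\gamma\le-\alpha_i$. As
$L[0]=\sum_je_jL[-\alpha_j]$, it follows that
$\pi'(v_{\varpi_i}\otimes v_{-\alpha_i})\ne0$. Now embed $V_\lambda$ in
$V_{\lambda-\varpi_i}\otimes V_{\varpi_i}$ and take $\pi=1\otimes\pi'$.
\end{proof}

In the next three propositions $\nu$ is the highest short root and $L=V_\nu$. In
type $E$ this means that $L=\g$. A $W$-covariant $f$ with values in $\Hom(L,E)$ is
determined by its two components
\begin{align*}
 f_0&\in\big(\Omega(\h)\otimes\Hom(L[0],E[0])\big)^W,\\
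 f_\nu&\in\big(\Omega(\h)\otimes\Hom(L[\nu],E[\nu])\big)^{W_\nu}.
\end{align*}
For a covariant $F$, we write $F_0$ and $F_\nu$ for the components of its
restriction. Call $E$ \emph{flexible} if each of the maps $F\mapsto F_0$ and
$F\mapsto F_\nu$, taken separately, is surjective.

\begin{proposition}\label{gluing}
If $E$ is flexible and $V\subset\Hom(L,E)$ is small, then every $W$-covariant
with values in $V$ lifts.
\end{proposition}

\begin{proof}
Given $f$, choose a covariant $F$ with $F_0=f_0$, and put $g=f-\res F$. By (c),
the pull-back of $g$ to $\ker\nu$ takes values in $\s_\nu$-equivariant maps.
These vanish on $L[0]$, hence on $L[\nu]=e_\nu L[0]$. Since
$\h=\C\check\nu\oplus\ker\nu$ as a $W_\nu$-module, we can write
$g_\nu=g'\nu+g''d\nu$ with $g'$ and $g''$ invariant under $W_\nu$. Choose
covariants with $F'_\nu=g'$ and $F''_\nu=g''$. The restrictions of $X$ and $dX$
kill $L[0]$ and act on $L[\nu]$ by $\nu$ and $d\nu$. So
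$F'\circ X+F''\circ dX$ restricts to $g$.
\end{proof}

We recall the effect of triality on invariants. The invariants of $W(D_4)$ are
$\C[p_2,p_6,z,\bar z]$, with generators of degrees $2,6,4,4$. The group
$S_3=W(F_4)/W(D_4)$ fixes $p_2$ and $p_6$ and acts on the span of $z,\bar z$ by its
reflection representation. We take $z,\bar z$ to be eigenvectors of a $3$-cycle,
exchanged by a transposition whose action we denote by a bar.

\begin{proposition}\label{flexL}
For $\g$ of exceptional type, $L$ is flexible.
\end{proposition}

\begin{proof}
The map $F\mapsto F_\nu$ is surjective by Proposition \ref{extremal}. The image
$I$ of $F\mapsto F_0$ is an algebra containing $\Omega(\h)^W$. This settles type
$G_2$, where $L[0]$ is a line.

In type $F_4$, the group $W$ acts on the plane $L[0]$ through the reflection
representation of $S_3$. Let $(x_l)$ be an orthonormal basis of $\g$ and
$F=\sum_lx_l\circ\tilde\omega\circ x_l$. By (S), $F_0$ equals
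$\sum_ww(\omega\otimes(1-s_\nu))$ up to a nonzero constant. The three reflections
of $L[0]$ have sum zero, so they lie in the span of the translates of $1-s_\nu$.
By (b), $I$ contains every invariant form with values in the span of the
reflections.

In a suitable basis of eigenvectors of the $3$-cycle, that span consists of the
off-diagonal matrices, and the elements of $(\Omega(\h)\otimes\End L[0])^W$ are the
matrices
\[
 \begin{pmatrix}a&b\\ \bar b&\bar a\end{pmatrix},\qquad
 a,b\in\Omega(\h)^{W(D_4)},
\]
with $a$ of weight $0$ and $b$ of weight $1$ modulo $3$. Here $z,dz$ have weight
$1$ and $\bar z,d\bar z$ have weight $-1$. The product of two off-diagonal
elements has $a=b\,\overline{b'}$. Splitting off one factor shows that every
nonconstant monomial of weight $0$ in $z,\bar z,dz,d\bar z$ is of this form. These
monomials and $1$ span the possible entries $a$ over $\Omega(\h)^W$. Hence $I$ is
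the whole space.

In type $E$, the group $W_\nu$ acts on $\ker\nu$ as an irreducible reflection
group. The theorem of Reiner and Shepler \cite[Theorem 1.2]{RS} says that the
invariant forms with values in the reflection representation are generated, over
the scalar invariant forms, by the invariant vector fields and their
differentials. Those vector fields are generated by gradients of invariants. Thus
$(\Omega(\h)\otimes\h^*)^{W_\nu}$ is generated over $\Omega(\h)^{W_\nu}$ by the
elements
\[
 x\mapsto\partial_xp,\qquad x\mapsto d\,\partial_xp
 \qquad(x\in\h,\ p\in\C[\h]^{W_\nu}),
\]
where $p=\nu$ accounts for the trivial summand of $\h^*$. For $x\in\h$, the
derivative $\partial_x$ commutes with restriction. Using $\partial_x\tilde p$,
$d\,\partial_x\tilde p$ and the covariants $\tilde\omega$, we obtain:
\begin{enumerate}
\item[($*$)] For each $\varphi\in(\Omega(\h)\otimes\h^*)^{W_\nu}$ there is a
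covariant $\tilde\varphi$ with values in $\g^*\otimes\End\g$ such that, for
$x\in\h$, the restriction of $\tilde\varphi(x)$ acts on $e_\nu$ by $\varphi(x)$.
\end{enumerate}
Consider the covariants
\begin{equation}\label{eq:traces}
 (x,y)\mapsto\tr\big(\tilde\varphi(x)\ad_y\big),\qquad
 (x,y,z)\mapsto\tr\big(\tilde\varphi(x)\ad_y\ad_z\big).
\end{equation}
On arguments in $\h$, their restrictions are $\sum_ww(\varphi\otimes\nu)$ and
$\sum_ww(\varphi\otimes\nu^2)$, divided by $|W_\nu|$. The roots span $\h^*$. By
(b), the first covariant shows that $F\mapsto F_0$ is surjective.
\end{proof}

\begin{proposition}\label{flexV}
For $\g$ of type $E$, every small submodule $V'\subset S^2\g^*$ is flexible.
\end{proposition}

\begin{proof}
We identify bilinear forms on $\g$ with endomorphisms by means of $B$.

\emph{The component $F_0$.} The squares of the roots span $S^2\h^*$. Indeed, if
$\gamma$ is the sum of the simple roots lying strictly between two distinct nodes
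$\alpha_i,\alpha_j$ of the Dynkin diagram, then
\[
 2\alpha_i\alpha_j=(\alpha_i+\gamma+\alpha_j)^2-(\alpha_i+\gamma)^2
 -(\gamma+\alpha_j)^2+\gamma^2 .
\]
By (b), the second covariant in \eqref{eq:traces} yields every element of
$(\Omega(\h)\otimes\h^*\otimes S^2\h^*)^W$.

Let $f\in(\Omega(\h)\otimes\Hom(\h,V'[0]))^W$. By the above, there is a covariant
$F$ with values in $\g^*\otimes\End\g$ such that, for all $x\in\h$, the operator
$g(x)=f(x)-\res F(x)$ kills $\h$. Let $\psi(x)$ be its eigenvalue on $e_\nu$. If
$x\in\ker\nu$, the pull-back of $g(x)$ to $\ker\nu$ commutes with $\s_\nu$, for the
same reasons as in (c). So the pull-back of $\psi(x)$ vanishes. Hence
\[
 \psi(x)=\varphi_1(x)\,\nu+\varphi_2(x)\,d\nu+\nu(x)\,\omega
\]
with $\varphi_1,\varphi_2,\omega$ invariant under $W_\nu$. For $x\in\h$, the
covariant
\[
 F(x)+\tilde\varphi_1(x)\ad_X+\tilde\varphi_2(x)\ad_{dX}+\tilde\omega\ad_x
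\]
restricts to $f(x)$. Projecting from $\End\g$ to $V'$, we obtain a covariant with
values in $\Hom(\g,V')$ whose zero component is $f$.

\emph{The component $F_\nu$.} The image of $F\mapsto F_\nu$ is graded and is stable
under multiplication by $\nu$ and $d\nu$. By induction on the degree, it is enough
to prove surjectivity after pull-back to the wall $\ker\nu$. On the wall, (c) gives
$F_\nu(e_\nu)=-\frac12e_\nu F_0(\check\nu)$. Denote the $(-1)$-eigenspace of $s_\nu$
by a superscript $-$. By (S) and the first part of the proof, it remains to
establish the following for $Y=V'[0]$:
\begin{enumerate}
\item[($**$)] Every $\psi\in(\Omega(\ker\nu)\otimes Y^-)^{W_\nu}$ is the pull-back
of $f(\check\nu)$ for some $f\in(\Omega(\h)\otimes\Hom(\h,Y))^W$.
\end{enumerate}
For $u\in V'[0]$ and any root $\alpha$, smallness gives
\[
 0=(e_\alpha^2u)(e_{-\alpha},e_{-\alpha})
 =2u(\check\alpha,\check\alpha)-4u(e_\alpha,e_{-\alpha}).
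\]
So $u$ is determined by its restriction to $\h$, and $V'[0]$ is isomorphic to a
direct summand of the $W$-module $S^2\h^*$. We may thus take $Y=S^2\h^*$ in
($**$).

Then $\psi$ is determined by $\varphi(x)=\psi(\check\nu,x)$ for $x\in\ker\nu$.
Extend $\varphi$ to an element of $(\Omega(\h)\otimes\h^*)^{W_\nu}$, and let
$\tilde\varphi$ be as in ($*$). For $x,y,z\in\h$, let $g(x;y,z)$ be the
restriction of
\[
 \frac{B(\tilde\varphi(x)y,z)+B(\tilde\varphi(x)z,y)}{2B(\check\nu,\check\nu)} .
\]
For $x\in\ker\nu$, the pull-back of $\tilde\varphi(x)$ to the wall commutes with
$\s_\nu$. It therefore acts on $\check\nu$ by the same scalar as on $e_\nu$, so that
$g(x;\check\nu,\check\nu)=\varphi(x)$ on the wall. As in the formula for Christoffel
symbols, put
\[
 f(x)(y,z)=g(y;x,z)+g(z;x,y)-g(x;y,z).
\]
Then $f$ is $W$-invariant, so on the wall $f(\check\nu)$ takes values in $Y^-$. For
$x\in\ker\nu$ we have there
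$f(\check\nu)(\check\nu,x)=g(x;\check\nu,\check\nu)=\varphi(x)$. This proves ($**$).
\end{proof}

\begin{proof}[Proof of Theorem \ref{restriction}]
By Proposition \ref{classical} we may assume that $\g$ is exceptional. The small
modules of $G_2$ have dimensions $1,7,14$, and those of $F_4$ have dimensions
$1,26,52,273$. All of them occur in $\End L$, so Propositions \ref{gluing} and
\ref{flexL} apply.

In type $E$, the highest weights of the small modules are as follows. Here $V'$
is a submodule of $S^2\g^*$, and the tensor product decompositions are those of
the tables in \cite{Sl}.
\[
\begin{array}{c|c|c|c|c}
 &V'&\text{others in }\g\otimes\g&\text{others in }\g\otimes V'&\text{remaining}\\
 \hline
 E_6&\varpi_1+\varpi_6&0,\ \varpi_2,\ \varpi_4&
   \varpi_1+\varpi_3,\ \varpi_5+\varpi_6&3\varpi_1,\ 3\varpi_6\\
 E_7&\varpi_6&0,\ \varpi_1,\ \varpi_3&2\varpi_7,\ \varpi_2+\varpi_7&\text{none}\\
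 E_8&\varpi_1&0,\ \varpi_7,\ \varpi_8&\varpi_2&\text{none}
\end{array}
\]
Propositions \ref{gluing}, \ref{flexL} and \ref{flexV} cover all but the last
column. By the diagram automorphism, it remains to treat
$V_{3\varpi_1}\subset V_{\varpi_1}^{\otimes3}$ in type $E_6$.

The zero weight space of $V_{\varpi_1}^{\otimes3}$ has a basis indexed by the $270$
ordered triples of weights with sum zero. They form the $W$-orbit of
$(\varpi_1,-\varpi_6,\varpi_6-\varpi_1)$, whose stabilizer is
$W_{\varpi_1}\cap W_{\varpi_6}=W(D_4)$. The invariant cubic tensor $c$ therefore has
a nonzero component at this triple. A $W$-covariant is determined by its own
component there, which is that of $c$ times an element of $\Omega(\h)^{W(D_4)}$. By
Proposition \ref{extremal}, covariants of the form
$(\tilde\omega_1\otimes\tilde\omega_2\otimes1)c$ realize all products of a
$W_{\varpi_1}$-invariant form and a $W_{\varpi_6}$-invariant form.

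By (a), it is now enough to see that $\C[\h]^{W_{\varpi_1}}$ and
$\C[\h]^{W_{\varpi_6}}$ generate $\C[\h]^{W(D_4)}$. They contain $\varpi_1$ and
$\varpi_6$, so this may be checked modulo $\varpi_1$ and $\varpi_6$, that is, on the
Cartan subalgebra of $D_4$. Each of the two groups is of type $D_5$. Its invariants
restrict onto the invariants of $W(B_4)$, the extension of $W(D_4)$ by a diagram
involution. These contain $p_2$, $p_6$ and the line in the span of $z,\bar z$ fixed by
the involution. The two involutions are different, since $\alpha_1$ and $\alpha_6$ are
attached to different ends of the diagram of $D_4$. So the two lines span, and the
proof is complete.
\end{proof}

\section{Consequences for the exterior algebra}

Let $\delta:S\g\to\wedge\g$ be the algebra homomorphism with
$\delta(x)=q^{-1}\tau(x)$ for $x\in\g$. On $\g$ it is a nonzero multiple of the
transpose of the bracket. Extend it to $S\g\otimes\wedge\g$ by
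$\delta(p\otimes\eta)=\delta(p)\wedge\eta$. Let
\[
 \Phi:\wedge\g\to\cH\otimes\wedge\h
\]
be the transpose, with respect to $B$, of the restriction of $\delta$ to
$\cH\otimes\wedge\h$. It preserves degrees once those of $\cH$ are doubled. The
conjecture of De Concini and Papi \cite{DP} asserts that
\[
 \Phi^V:\Hom_\g(V,\wedge\g)\to\Hom_W(V[0],\cH\otimes\wedge\h),\qquad
 u\mapsto\Phi\circ u|_{V[0]},
\]
is injective for every finite-dimensional simple module $V$.

\begin{theorem}\label{exterior}
If $V$ is small, then $\Phi^V$ is an isomorphism of graded spaces.
\end{theorem}

We first single out distinguished lifts of harmonic covariants. Let $K$ be a
compact form of $G$ in which $K\cap T$ is a maximal torus. The form $B$ and the
conjugation defined by $K$ give $K$-invariant Hermitian products on $\wedge\g$ and
$S\g\otimes\wedge\g$, for which $\res$ is an orthogonal projection. Choose an
invariant Hermitian product on $V$, and use Hilbert--Schmidt products on spaces of
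linear maps. Extend $t\in\Hom_W(V[0],\cH\otimes\wedge\h)$ by zero on the other weight
spaces of $V$, and put
\[
 \hat t=\int_Kk\circ t\circ k^{-1}\,dk\ \in\ \Hom_\g(V,S\g\otimes\wedge\g).
\]

\begin{proposition}\label{average}
Let $V$ be small, and let $(t_j)$ be a bihomogeneous basis of
$\Hom_W(V[0],\cH\otimes\wedge\h)$. Then the restrictions of the $\hat t_j$ form an
$(S\h)^W$-basis of $\Hom_W(V[0],S\h\otimes\wedge\h)$.
\end{proposition}

\begin{proof}
For any $\g$-map $\phi$ we have
$\langle\phi,\hat t\rangle=\langle\phi,t\rangle=\langle\res\phi,t\rangle$. By Theorem
\ref{restriction} we can choose $\phi$ with $\res\phi=t$. So $\hat t\ne0$ when
$t\neq0$, and then $\langle\res\hat t,t\rangle=\|\hat t\|^2>0$. The space $\cH$ is the
orthogonal complement of the ideal generated by the invariants of positive degree.
Hence the $\res\hat t_j$ are linearly independent modulo that ideal. Their number is
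the rank of the free module in question, and the graded Nakayama lemma concludes the
proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exterior}]
By Proposition \ref{average}, the symmetrizations of the $\hat t_j$ can serve as the
maps $\phi_j$ in the proof of Theorem \ref{main}. The component of degree $2a_j+b_j$
of $q^{-1}\circ u_j$ is then $\delta\circ\hat t_j$. By \eqref{eq:Mk}, the maps
$\delta\circ\hat t_j$ form a basis of $\Hom_\g(V,\wedge\g)$.

Suppose that $\Phi^V(u)=0$. Then $u(V[0])$ is $B$-orthogonal to
$\delta(\cH\otimes\wedge\h)$. This space is stable under conjugation, so the two are
also orthogonal for the Hermitian product. Thus
\[
 \langle u,\delta\circ\hat t_j\rangle=\langle u,\delta\circ t_j\rangle=0
 \qquad\text{for all }j,
\]
and $u=0$. So $\Phi^V$ is injective. Its source and target both have dimension
$2^r\dim V[0]$.
\end{proof}

Comparing Poincar\'e polynomials gives a proof of Reeder's conjecture in which
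neither polynomial is computed.

\begin{remark}
Theorem \ref{main}(i) and the injectivity of $\Phi^V$ both fail without smallness.
We use one of the modules which Kostant \cite{K65} attached to commutative
subalgebras. Let $\g=\mathfrak{sl}_4$, and let $\mathfrak a$ be the commutative
subalgebra formed by the upper right $2\times2$ block. The line $\wedge^4\mathfrak a$
generates a simple submodule $V\subset\wedge^4\g$ of highest weight $(2,2,-2,-2)$.

Let $J$ be the ideal of $\wedge\g$ generated by $\delta(\g)$. As $\mathfrak a$ is
commutative, $\wedge^4\mathfrak a$ is orthogonal to $J$, and hence so is $V$. Since $J$
is stable under conjugation, $V\cap J=0$. On the other hand, the part of degree $4$ of
$\delta(S\g\otimes\wedge^{\le3}\g)$ lies in $J$, and $r=3$. So the inclusion
$V\subset\wedge\g$ lies in the kernel of $\Phi^V$. Likewise $q|_V$ belongs to
$M^{(4)}=M^{(4)}\cap M_3$, but not to the right side of Theorem \ref{main}(i).
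\end{remark}

\end{document}
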